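# The least common multiple of a random m-set of integers: a Berry–Esseen bound and functional limits for all m

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_m$ be the logarithm of the least common multiple of a uniformly random $m$-element subset of $\{1,\dots,n\}$. Buraczewski, Iksanov and Marynych proved finite-dimensional convergence to Brownian motion when $m\to\infty$ and $m=O(n/\log n)$. We prove a Berry–Esseen bound of order $\sqrt{\log n/(m\log(n/m))}$, uniformly for all $1\le m<n$. For $m\to\infty$, $m=o(n)$, this order is exact away from one exceptional value of $\log m/\log n$. Asymptotic normality holds if and only if $m\to\infty$ and $(n-m)/\log n\to\infty$. We also prove functional limit theorems in the sparse, linear and nearly complete regimes.

## 1. Introduction

Let $\pi_1,\dots,\pi_n$ be a uniformly random ordering of $[n]=\{1,\dots,n\}$, and put
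$$B_j=\{\pi_1,\dots,\pi_j\},\qquad L_j=\log\operatorname{lcm}(B_j),\qquad L_0=0.$$
The process $(B_j)$ has the same law as the coupon-collector construction in [5]. A bar denotes centering, so $\bar L_j=L_j-\mathbb EL_j$. Write $\sigma^2=\operatorname{Var}L_m$. This is positive for $1\le m<n$, because there is a prime in $(n/2,n]$.

### Previous results

Cilleruelo, Rué, Šarka and Zumalacárregui [9] proved a law of large numbers for $L_m$. For fixed $m$, the variable $L_m-m\log n$ converges to a nondegenerate law on $(-\infty,0]$; see [4] and [5, Theorem 3.4].

To state the result for growing $m$, put
$$a_{n,m}=\frac m2\Big(\log^2m-\log_+^2\frac{m^2}{n}\Big),\qquad c_n(y)=\sum_{p\le n}\log p\,\big(1-(1-\lfloor n/p\rfloor/n)^y\big).$$
Let $C_n(t)=c_n(\lfloor mt\rfloor)$ if $m\le\sqrt n$, and $C_n(t)=c_n(-n\log(1-mt/n))$ otherwise. The main theorem of Buraczewski, Iksanov and Marynych [5, Theorem 3.5] assumes $m\to\infty$ and $m=O(n/\log n)$. It states that the finite-dimensional distributions of $(L_{\lfloor mt\rfloor}-C_n(t))/\sqrt{a_{n,m}}$ converge to those of Brownian motion. Their Theorem 3.6 is the analogue for sampling with replacement, with $m=o(n)$.

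A different model retains each integer independently. For it, Alsmeyer, Kabluchko and Marynych [1] proved a functional central limit theorem at fixed density and two boundary Poisson limits. Wang, Yang and Zhou added large and moderate deviations and a law of the iterated logarithm [15], and studied retention with memory [16]. These papers do not treat sets of prescribed size. I know of no earlier Berry–Esseen bound in either model.

### New results

Let $\Phi$ be the standard normal distribution function, and set
$$\mathrm{Kol}_{n,m}=\sup_z\big|\mathbb P(\bar L_m\le z\sigma)-\Phi(z)\big|,\qquad \delta=\delta_{n,m}=\sqrt{\frac{\log n}{m\log(n/m)}}.$$

**Theorem 1.** There is an absolute constant $C$ such that
$$\mathrm{Kol}_{n,m}\le C\,\delta_{n,m}\qquad\text{for all }1\le m<n.$$
For a sequence $m=m_n$, some affine normalization of $L_m$ converges to the standard normal law if and only if $m\to\infty$ and $(n-m)/\log n\to\infty$.

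The bound has order $m^{-1/2}$ for $m\le n^{1-\varepsilon}$, and order $\sqrt{\log n/(n-m)}$ for $m\ge n/2$.

**Theorem 2 (sharpness).** Suppose that $m\to\infty$, $m=o(n)$, and
$$\alpha_*=(11+\sqrt6)/23\approx0.585$$
is not a limit point of $\log m/\log n$. Then $\liminf \mathrm{Kol}_{n,m}/\delta_{n,m}>0$.

At $\alpha_*$ the leading skewness term vanishes. Sharpness is not claimed there, or for $m\asymp n$.

Below, $\Rightarrow$ denotes weak convergence in the Skorokhod $J_1$ topology, $T<\infty$ is arbitrary, $\mathbb B$ is standard Brownian motion, and $\psi(n)=\log\operatorname{lcm}[n]$.

**Theorem 3 (functional limits).**

(i) If $m\to\infty$ and $m=o(n)$, then $\bar L_{\lfloor mt\rfloor}/\sqrt{a_{n,m}}\Rightarrow\mathbb B(t)$ on $[0,T]$. The centering $\mathbb EL_{\lfloor mt\rfloor}$ may be replaced by $C_n(t)$.

(ii) With independent Brownian bridges $\beta_k$,
$$\frac{\bar L_{\lfloor nt\rfloor}}{\sqrt{n\log n}}\Rightarrow\sum_{k\ge1}\frac{\beta_k(1-(1-t)^k)}{\sqrt{k(k+1)}}\qquad\text{on }[0,1].$$

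(iii) If $s/\log n\to\infty$ and $s=o(n)$, then $\bar L_{n-\lfloor st\rfloor}/\sqrt{(s\log n)/2}\Rightarrow\mathbb B(t)$ on $[0,T]$.

(iv) On $[0,T]$, the process $(\psi(n)-L_{n-\lfloor t\log n\rfloor})/\log n$ converges weakly to a Poisson process of rate $1/2$.

Part (i) contains [5, Theorem 3.5]. It removes the hypothesis $m=O(n/\log n)$ and adds tightness. The next result strengthens [5, Theorem 3.6].

**Theorem 4 (sampling with replacement).** Replace $L_j$ by $\hat L_j=\log\operatorname{lcm}(U_1,\dots,U_j)$, where the $U_i$ are independent and uniform on $[n]$. Then the bound of Theorem 1 holds for $m\le c_0n$, with an absolute $c_0>0$. Theorems 2 and 3(i) also hold, with $C_n(t)=c_n(\lfloor mt\rfloor)$.

### Method and credits

We solve the Poisson equation for the random swap chain, one prime power at a time. This gives an exact Stein identity for $L_m$ itself, so no linearization error enters the rate. Tightness comes from a Doob decomposition.

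The expansion (1) below is from [9], the statistic $\xi$ is from [5], and the use of independent large primes in Theorem 3(ii) follows [1]. The antisymmetric form of Stein's method, and the use of a Poincaré inequality within it, follow Chatterjee [6, 7]. The monotonicity argument in Section 4 is due to Shao and Zhang [13] and Zhang [17]. Obtaining an Edgeworth term from a Stein identity goes back to Barbour [2].

## 2. Arithmetic estimates

Throughout, $p$ is a prime and $q$ is a prime power, both at most $n$. Also, $\Lambda$ is the von Mangoldt function and $U$ is uniform on $[n]$. Implied constants may depend on fixed exponents and on $T$, but not on $n$ or $m$. We use Chebyshev's bounds, Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$, and the prime number theorem.

Let $k_q=\lfloor n/q\rfloor$, and let $N_q(A)$ be the number of multiples of $q$ in $A$. Then
$$L(A):=\log\operatorname{lcm}(A)=\sum_q\Lambda(q)\mathbf 1\{N_q(A)\ge1\}.\tag{1}$$
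Put
$$\ell=\log(em),\qquad H=\min\{\ell,\log(en/m)\},\qquad \nu=m(n-m)/n.$$
Thus $1\le H\le\ell$. Considering $m\le\sqrt n$ and $m>\sqrt n$ separately gives
$$\delta^2\asymp \ell/(\nu H).\tag{2}$$

**Lemma 1.** Fix an integer $r\ge1$ and $\gamma>0$. Uniformly in $n\ge1$ and $1\le z\le z'$:

(a) $\mathbb E\big(\sum_{q\mid U,\ z<q\le z'}\Lambda(q)\big)^r\ll\log(ez'/z)\log^{r-1}(ez')$.

(b) $\mathbb E\big(\sum_{q\mid U}\Lambda(q)\min(q/z,z/q)^\gamma\big)^r\ll\log^{r-1}(ez)$.

(c) $\mathbb E\big(\log(n/U)+\sum_{q\mid U,\ q\text{ not prime}}\Lambda(q)\big)^r\ll1$.

*Proof.* For weights $e_q\in[0,1]$, expand $(\sum_{q\mid U}\Lambda(q)e_q)^r$. Partition the $r$ indices according to their underlying primes. Consider a block of size $j$ whose largest member is $q$. The other members divide $q$, so summing over them contributes at most $\log^{j-1}q$. Since $\mathbb P(d\mid U)\le1/d$, the expectation is at most
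$$\sum_{\text{partitions of }[r]}\ \prod_{\text{blocks }b}|b|\,\theta_{|b|},\qquad \theta_j=\sum_q\frac{\Lambda(q)e_q\log^{j-1}q}{q}.$$
Each dyadic interval contributes $O(1)$ to $\sum\Lambda(q)/q$. Hence $\theta_j\ll\log(ez'/z)\log^{j-1}(ez')$ in (a), and $\theta_j\ll\log^{j-1}(ez)$ in (b). For the sum in (c) we have $\theta_j\ll1$. Finally, $\mathbb P(\log(n/U)>t)\le e^{-t}$. ∎

Define
$$\xi(x)=\sum_{p\mid x,\ p>m}\log p,\qquad \zeta=\xi-\mathbb E\xi(U),\qquad v=\mathbb E\zeta(U)^2,\qquad\kappa=\mathbb E\zeta(U)^3.$$

**Lemma 2.** We have $\mathbb E|\zeta(U)|^r\ll H\ell^{r-1}$ and $v=a_{n,m}/m+O(\ell)$. In particular, $v\asymp H\ell$ once $H$ exceeds an absolute constant. With $\alpha=\log m/\log n$,
$$\kappa=O(\ell^2)+\begin{cases}-\frac13\log^3m+\frac16\log_+^3(m^3/n),&m\le\sqrt n,\\[2pt] \frac16(23\alpha^2-22\alpha+5)\log(n/m)\log^2n,&m>\sqrt n.\end{cases}$$

*Proof.* If $m>\sqrt n$, the sum defining $\xi$ has at most one term. Partial summation gives
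$$\mathbb E\xi(U)^r=\sum_{m<p\le n}\frac{k_p}{n}\log^rp=\frac{1-\alpha^r}{r}\log^rn+O(\ell^{r-1}).$$
All the assertions follow by passing to central moments.

Now let $m\le\sqrt n$, so that $H=\ell$. Put $\lambda=\log m$ and $\xi_0=\sum_{p\mid U,\,p\le m}\log p$. By Lemma 1, $\|\xi_0\|_r\ll\ell$ and $\|\log n-\xi_0-\xi(U)\|_r\ll1$. This proves the moment bound. It also shows that the $r$th central moments of $\xi(U)$ and $-\xi_0$ differ by $O(\ell^{r-1})$.

Expand the powers of $\xi_0$ and apply Mertens' estimate successively in each variable:
$$\mathbb E\xi_0=\lambda+O(1),\qquad \mathbb E\xi_0^2=\tfrac32\lambda^2+O(\ell),$$
$$\mathbb E\xi_0^3=\big(\tfrac13+\tfrac32\big)\lambda^3+\operatorname{vol}\{x\in[0,\lambda]^3:x_1+x_2+x_3\le\log n\}+O(\ell^2).$$
Removing the integer parts is harmless. In the triple sum, for example, it costs at most
$$\frac1n\sum_{p_1,p_2\le m}\log p_1\log p_2\sum_{p_3\le n/(p_1p_2)}\log p_3\ll\ell^2.$$
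Since $3\lambda-\log n\le\lambda$, the volume equals $\lambda^3-\frac16(3\lambda-\log n)_+^3$. Passing to central moments completes the proof. ∎

## 3. Random swaps and an exact Stein identity

Let $n\ge3$ and $1\le m<n$. Choose a uniform $(m-1)$-set $S\subset[n]$, and then a uniform ordered pair $(X,Y)$ of distinct elements outside $S$. The sets $B=S+X$ and $B'=S+Y$ form an exchangeable pair of uniform $m$-sets. Here $+$ and $-$ denote insertion and deletion of an element.

For functions on $m$-sets, define
$$\mathcal Af(A)=\frac1n\sum_{x\in A,\ y\notin A}\big(f(A)-f(A-x+y)\big).$$
Exchangeability gives
$$\mathbb E[g(B)\mathcal Af(B)]=\frac\nu2\,\mathbb E\big[(f(B)-f(B'))(g(B)-g(B'))\big].\tag{3}$$
The operator $\mathcal A$ is the Bernoulli–Laplace operator. Its eigenvalues are $i(n+1-i)/n$ for $0\le i\le\min(m,n-m)$, and $0$ is simple [10]. Therefore
$$\operatorname{Var}f(B)\le\frac\nu2\,\mathbb E(f(B)-f(B'))^2.\tag{4}$$
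For $f:[n]\to\mathbb R$, put $\Sigma_f(A)=\sum_{x\in A}f(x)$. Directly, $\mathcal A\Sigma_f=\Sigma_f-\mathbb E\Sigma_f(B)$. Hence
$$\begin{aligned}\operatorname{Cov}(\Sigma_f(B),g(B))&=\frac\nu2\,\mathbb E\big[(f(X)-f(Y))(g(B)-g(B'))\big],\\ \operatorname{Var}\Sigma_f(B)&=\frac{\nu n}{n-1}\operatorname{Var}f(U).\end{aligned}\tag{5}$$

Write $\mu_q=mk_q/n\in[m/(2q),m/q]$ and $\iota(j)=\mathbf 1\{j=0\}$.

**Lemma 3.** For each $q$ there is $h_q:\{0,1,\dots\}\to[0,1]$ such that $\phi_q(j)=\sum_{i<j}h_q(i)$ satisfies
$$\mathcal A[\phi_q(N_q)]=\mathbf 1\{N_q\ge1\}-\mathbb P(N_q(B)\ge1).$$
Moreover, $h_q(j)\le2^{-j}+2^{1-\mu_q/2}$. If $q>m$, then $h_q(0)\ge1-\mu_q$.

*Proof.* Drop the index $q$. If $k>n-m$, the right side vanishes and we take $h=0$. This cannot happen for $q>m$, because then $k\le n/(m+1)\le n-m$.

Otherwise $N$ ranges over $0,\dots,J$, where $J=\min(m,k)$. Under swaps it is an irreducible birth–death chain with rates
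$$b_j=(m-j)(k-j)/n,\qquad d_j=j(n-m-k+j)/n.$$
Note that $d_j-b_j=j-\mu$, $d_j\le j$, and $d_0=b_J=0$. With $P_0=\mathbb P(N(B)=0)$, the required equation is
$$d_jh(j-1)-b_jh(j)=P_0-\iota(j),\qquad0\le j\le J.\tag{6}$$
It is solvable because its right side has stationary mean zero. Set $h(j)=0$ for $j\ge J$. Subtracting consecutive equations gives, for $0\le j<J$,
$$h(j)+b_{j+1}\big(h(j)-h(j+1)\big)+d_j\big(h(j)-h(j-1)\big)=\iota(j).\tag{7}$$
Evaluating (7) at a maximum and at a minimum of $h$ on $\{0,\dots,J-1\}$ shows that $0\le h\le1$. Downward induction in (7), starting from $j=J-1$, shows that $h$ is nonincreasing.

For $1\le j\le\mu/2$ we have $b_j=d_j+\mu-j\ge2d_j$, so (6) gives $h(j)\le h(j-1)/2$. Thus $h(j)\le2^{-\min(j,\lfloor\mu/2\rfloor)}$ for all $j$.

Finally, $h(0)=(1-P_0)/\mu$, and $1-P_0\ge\mathbb EN-\mathbb E\binom N2\ge\mu-\mu^2/2$. ∎

A *kernel* is a function $K(A,x,y)$ of an $m$-set $A$ and elements $x\in A$, $y\notin A$. Without arguments, $K$ means $K(B,X,Y)$. Put $\chi_q(x,y)=\mathbf 1\{q\mid x\}-\mathbf 1\{q\mid y\}$, and define
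$$\begin{aligned}\Delta(A,x,y)&=\sum_q\Lambda(q)\chi_q(x,y)\,\iota(N_q(A-x)),\\ D(A,x,y)&=\sum_q\Lambda(q)\chi_q(x,y)\,h_q(N_q(A-x)).\end{aligned}$$
Then $\Delta=L(B)-L(B')$ and $D=F(B)-F(B')$, where $F=\sum_q\Lambda(q)\phi_q(N_q)$. By (1) and Lemma 3, $\mathcal AF=L-\mathbb EL(B)$. Thus (3) gives the exact identity
$$\operatorname{Cov}(L(B),g(B))=\frac\nu2\,\mathbb E\big[D\,(g(B)-g(B'))\big].\tag{8}$$

Let $\tilde\Delta$ and $\tilde D$ be obtained from $\Delta$ and $D$ by replacing $\iota$ and $h_q$ by the constant $1$ for all $q>m^2$. Let $\Delta_0(A,x,y)=\zeta(x)-\zeta(y)$.

Write $\|\cdot\|_{r,*}$ for the $L^r$ norm conditional on $(X,Y)$. Under this conditioning, any $i$ specified elements all lie in $S$ with probability at most $(2m/n)^i$. The variable $N_q(S)$ is conditionally hypergeometric, with mean between $\mu_q-3$ and $2\mu_q$. Convex functions of a hypergeometric variable have no larger expectation than under the corresponding binomial law [12, Theorem 4]. Hence $\mathbb E[2^{-N_q(S)}\mid X,Y]\le e^{-(\mu_q-3)/2}$.

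Put
$$\eta_q=2^{1-N_q(S)}+2^{1-\mu_q/2},\qquad w_q=\min(m/q,q/m).$$
For some $c=c(r)>0$ and for $g\in\{\iota,h_q\}$, we obtain
$$\|\eta_q\|_{r,*}\ll e^{-cm/q},\qquad \big\|g(N_q(S))-\mathbf 1\{q>m\}\big\|_{r,*}\ll w_q^{1/r}.\tag{9}$$
For the second estimate, use $g(N_q(S))\le\eta_q$ when $q\le m$, and $1-g(j)\le\mathbf 1\{j\ge1\}+\mu_q$ when $q>m$.

**Lemma 4.** For $K\in\{\Delta,D,\tilde\Delta,\tilde D\}$ and each fixed integer $r\ge1$,
$$\mathbb E|K-\Delta_0|^r\ll\ell^{r-1},\qquad \mathbb E|K|^r\ll H\ell^{r-1}.$$
Also, $\mathbb E(\Delta-\tilde\Delta)^2+\mathbb E(D-\tilde D)^2\ll\ell/m$.

*Proof.* By (9) and the conditional Minkowski inequality,
$$\Big\|K-\sum_{q>m}\Lambda(q)\chi_q(X,Y)\Big\|_{r,*}\ll\sum_{q\mid X}\Lambda(q)w_q^{1/r}+\sum_{q\mid Y}\Lambda(q)w_q^{1/r}.$$
Both $X$ and $Y$ are uniform on $[n]$. Lemma 1(b),(c) gives the first estimate, and Lemma 2 then gives the second.

For the last estimate, argue in the same way with the terms $q>m^2$. There $w_q^{1/2}=m^{-1/2}(m^2/q)^{1/2}$, so Lemma 1(b) applies with $z=m^2$. ∎

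**Lemma 5.** There is an absolute $m_0$ such that $\sigma^2\asymp\nu H\ell$ for $m_0\le m<n$. In this range $\delta\asymp\ell/\sigma$.

*Proof.* By (4) and Lemma 4, $\sigma^2\ll\nu H\ell$ and $\operatorname{Var}(L(B)-\Sigma_\zeta(B))\ll\nu\ell$. Hence $\sigma\ge\sqrt{\nu v}-O(\sqrt{\nu\ell})$. By Lemma 2, this gives the lower bound when $H\ge H_0$, for a suitable absolute $H_0$.

Suppose that $H<H_0$ and $m$ is large. Then $m\gg n$. Let $f$ be the indicator of the primes in $(n/2,n]$, and let $\rho=\mathbb Ef(U)\asymp1/\log n$. If $f(X)=1$, then $L(B)-L(S)=\log X$.

By (1), $\sum_{y\in B'}(L(B')-L(B'-y))\le\psi(n)$. Given $(B',X)$, the element $Y$ is uniform in $B'$. Therefore $\mathbb E[L(B')-L(S)\mid X]\le\psi(n)/m\ll1$. Now (5) gives
$$\operatorname{Cov}(\Sigma_f(B),L(B))=\nu\,\mathbb E[f(X)\Delta]\gg\nu\rho\log n,\qquad \operatorname{Var}\Sigma_f(B)\le2\nu\rho.$$
By Cauchy–Schwarz, $\sigma^2\gg\nu\rho\log^2n\gg\nu H\ell$. The last assertion follows from (2). ∎

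## 4. The Berry–Esseen bound

For a kernel $K$, define
$$\mathcal T_K=\frac1n\sum_{x\in B,\ y\notin B}K(B,x,y)=\nu\,\mathbb E[K\mid B],$$
$$R_K=\frac1n\sum_{x\in S}\ \sum_{y\notin S+X+Y}|K(B,x,y)-K(B',x,y)|.$$

**Lemma 6.** $\operatorname{Var}\mathcal T_K\ll\nu\,(\mathbb EK^2+\mathbb ER_K^2)$.

*Proof.* In $\mathcal T_K(B)$, the terms with $x=X$ have total absolute value at most $\mathbb E[|K|\mid B,X]$. Those with $y=Y$ have total absolute value at most $\mathbb E[|K|\mid B,Y]$. Both bounds have $L^2$ norm at most $\|K\|_2$. The same holds for the terms of $\mathcal T_K(B')$ with $x=Y$ or $y=X$.

The remaining terms contribute at most $R_K$ to $|\mathcal T_K(B)-\mathcal T_K(B')|$. Apply (4). ∎

**Lemma 7.** If $K=\tilde\Delta\tilde D$ or $K=\tilde\Delta|\tilde D|$, then $\mathbb ER_K^2\ll\ell^3$.

*Proof.* Put
$$G(x)=\ell+\log(n/x)+\sum_{q\mid x,\ q\le m^2}\Lambda(q).$$
Suppose that $e_q\in[0,1]$, with $e_q=1$ for $q>m^2$. Since $\sum_{q\mid x}\Lambda(q)=\log x$, we have $0\le\log n-\sum_{q\mid x}\Lambda(q)e_q\le G(x)$. Therefore, for every $A$,
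$$|\tilde\Delta(A,x,y)|,\ |\tilde D(A,x,y)|\le G(x)+G(y).\tag{10}$$
Moreover,
$$\mathbb EG(U)^r\ll\ell^r,\qquad \mathbb E[G(U)^r\mathbf 1\{q\mid U\}]\ll\ell^r/q\quad(q\le m^2).\tag{11}$$
The first bound is Lemma 1(a),(c). For the second, condition on $q\mid U$ and write $U=qU'$, with $U'$ uniform on $[k_q]$. Then $n/U\le2k_q/U'$. Powers of the prime underlying $q$ contribute at most $2\log m$ to $G(U)$, and every other prime power dividing $U$ divides $U'$. Now apply Lemma 1 to $U'$.

Fix $(x,y)$ as in $R_K$. The counts $N_q(B-x)$ and $N_q(B'-x)$ agree unless $q\mid X$ or $q\mid Y$. Both are at least $N_q(S)-1$, so the corresponding values of $\iota$ and $h_q$ lie in $[0,\eta_q]$. By (10),
$$|K(B,x,y)-K(B',x,y)|\le2\big(G(x)+G(y)\big)\sum_{\substack{q\le m^2\\ q\mid X\text{ or }q\mid Y}}\Lambda(q)\,\eta_q\,|\chi_q(x,y)|.$$
Summing over $y$ with (11), and then over $x$, gives
$$R_K\ll\sum_{\substack{q\le m^2\\ q\mid X\text{ or }q\mid Y}}\Lambda(q)\,\eta_qV_q,$$
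where $V_q=\sum_{x\in S}g_q(x)$ and $g_q(x)=(\mathbf 1\{q\mid x\}+1/q)\,G(x)$.

By (11), $\mathbb Eg_q(U)^j\ll\ell^j/q$ for $1\le j\le4$. Expanding $V_q^4$ according to which indices coincide gives
$$\|V_q\|_{4,*}^4\le\sum_{\text{partitions of }[4]}\ \prod_{\text{blocks }b}2m\,\mathbb Eg_q(U)^{|b|}\ll\ell^4\big(m/q+(m/q)^4\big).$$
By Hölder's inequality and (9), $\|\eta_qV_q\|_{2,*}\ll\ell w_q^{1/4}$. The conditional Minkowski inequality and Lemma 1(b) now give
$$\mathbb ER_K^2\ll\ell^2\,\mathbb E\Big(\sum_{q\mid U}\Lambda(q)w_q^{1/4}\Big)^2\ll\ell^3.\qquad∎$$

**Proof of the bound in Theorem 1.** Since $\delta\ge m^{-1/2}$, we may assume $m\ge m_0$. Lemmas 4 and 5, Cauchy–Schwarz and $\nu\le m$ give
$$\|\mathcal T_{\Delta D}-\mathcal T_{\tilde\Delta\tilde D}\|_1+\|\mathcal T_{\Delta|D|}-\mathcal T_{\tilde\Delta|\tilde D|}\|_1\ll\nu\sqrt{H\ell}\sqrt{\ell/m}\ll\sigma\sqrt\ell.\tag{12}$$
By Lemmas 4, 6 and 7, both truncated variables have variance $O(\nu H\ell^3)=O(\sigma^2\ell^2)$. Also $\mathbb E\mathcal T_{\Delta D}=2\sigma^2$ by (8), and $\mathbb E\mathcal T_{\Delta|D|}=0$ by antisymmetry. Hence
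$$\|\mathcal T_{\Delta D}-2\sigma^2\|_1+\|\mathcal T_{\Delta|D|}\|_1\ll\sigma\ell.\tag{13}$$

Let $W$ and $W'$ be the standardizations of $L(B)$ and $L(B')$, so that $W-W'=\Delta/\sigma$. Fix $z$, and let $f$ be the bounded solution of
$$f'(w)-wf(w)=\mathbf 1\{w\le z\}-\Phi(z).$$
By [8, Lemma 2.3], $|f'|\le1$, and $g_1(w)=wf(w)$ is nondecreasing with $|g_1|\le1$. The function $g_2(w)=\Phi(z)-\mathbf 1\{w\le z\}$ has these last two properties as well, and $f'=g_1-g_2$. Monotonicity gives
$$|f(W)-f(W')-(W-W')f'(W)|\le\sum_{i=1}^2(W-W')\big(g_i(W)-g_i(W')\big).$$
Insert this into (8), and use the antisymmetry of $\Delta|D|$:
$$\begin{aligned}\Big|\mathbb E[Wf(W)]-\frac{\mathbb E[\mathcal T_{\Delta D}f'(W)]}{2\sigma^2}\Big|&\le\frac{\nu}{2\sigma^2}\sum_i\mathbb E\big[\Delta|D|\,(g_i(W)-g_i(W'))\big]\\&=\frac1{\sigma^2}\sum_i\mathbb E[\mathcal T_{\Delta|D|}\,g_i(W)].\end{aligned}$$
By (13),
$$|\mathbb P(W\le z)-\Phi(z)|=\big|\mathbb E[f'(W)-Wf(W)]\big|\ll\ell/\sigma\asymp\delta.\qquad∎$$

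If $m\to\infty$ and $(n-m)/\log n\to\infty$, then $\delta\to0$. This proves sufficiency in Theorem 1. Necessity is proved at the end of Section 6.

## 5. Proof of Theorem 2

Here $H\to\infty$, $\nu\sim m$, and $\ell=o(\sigma)$. Let $Z$ be standard normal, and fix $f\in C_c^\infty(\mathbb R)$ with $\mathbb Ef''(Z)\ne0$. We show that
$$\mathbb E[Wf(W)-f'(W)]=\frac{m\kappa}{2\sigma^3}\,\mathbb Ef''(Z)+o(\delta).\tag{14}$$

*Step 1.* The trapezoidal rule gives
$$f(W)-f(W')=\frac{\Delta}{2\sigma}\big(f'(W)+f'(W')\big)+O(|\Delta|^3/\sigma^3).$$
The product $\Delta D$ is symmetric under the swap. Also $\nu\,\mathbb E|D\Delta^3|/\sigma^4\ll\delta^2$ by Lemma 4. Therefore (8) gives
$$\mathbb E[Wf(W)-f'(W)]=\frac{\operatorname{Cov}(\mathcal T_{\Delta D},f'(W))}{2\sigma^2}+O(\delta^2).\tag{15}$$

*Step 2.* Let $K=\tilde\Delta\tilde D-\Delta_0^2$. Lemma 4 with $r=4$ gives $\mathbb EK^2\ll H^{1/2}\ell^3$. Since $\Delta_0$ does not depend on $A$, we have $R_K=R_{\tilde\Delta\tilde D}$. Lemmas 6 and 7 then give $\operatorname{Var}\mathcal T_K=o(\sigma^2\ell^2)$.

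A direct expansion shows that
$$\mathcal T_{\Delta_0^2}=mv+\Big(1-\frac{2m}n\Big)\Sigma_{\zeta^2}(B)+\frac2n\Sigma_\zeta(B)^2.$$
The last term has $L^1$ norm $O(\sigma^2/n)=o(\sigma\ell)$. By (5) and Lemma 2, $\operatorname{Var}\Sigma_{\zeta^2}(B)\ll\sigma^2\ell^2$. Together with (12) and $m=o(n)$, this yields
$$\operatorname{Cov}(\mathcal T_{\Delta D},f'(W))=\operatorname{Cov}(\Sigma_{\zeta^2}(B),f'(W))+o(\sigma\ell).\tag{16}$$

*Step 3.* By (5) and Taylor's formula, the covariance on the right of (16) equals
$$\frac{\nu}{2\sigma}\,\mathbb E\big[(\zeta(X)^2-\zeta(Y)^2)\,\Delta\,f''(W)\big]+O(\nu H\ell^3/\sigma^2).$$
The error is $O(\ell^2)$. Replacing $\Delta$ by $\Delta_0$ costs $O(\nu H^{1/2}\ell^2/\sigma)=o(\sigma\ell)$.

What remains is $\mathbb E[\mathcal T_{K_0}f''(W)]/(2\sigma)$, where
$$K_0(A,x,y)=(\zeta(x)^2-\zeta(y)^2)(\zeta(x)-\zeta(y)).$$
We have $\mathbb E\mathcal T_{K_0}=2\nu\kappa n/(n-1)$. Since $R_{K_0}=0$, Lemmas 2 and 6 give $\operatorname{Var}\mathcal T_{K_0}\ll\nu H\ell^5\ll\sigma^2\ell^4$. Moreover, $\mathbb Ef''(W)\to\mathbb Ef''(Z)$ by Theorem 1, and $m|\kappa|/\sigma\ll\sigma\ell$. So the covariance equals $(m\kappa/\sigma)\,\mathbb Ef''(Z)+o(\sigma\ell)$. With (15) and (16), this proves (14).

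*Step 4.* If $m\le\sqrt n$, Lemma 2 gives $\kappa\le-\frac16\log^3m+O(\ell^2)$. If $m>\sqrt n$, note that $\alpha_*$ is the only root of $23\alpha^2-22\alpha+5$ in $[1/2,1]$. In both cases our hypotheses give $|\kappa|\gg H\ell^2$. Hence the right side of (14) has absolute value $\gg\delta$.

The function $g(w)=wf(w)-f'(w)$ satisfies $\mathbb Eg(Z)=0$. Integration by parts gives $|\mathbb Eg(W)|\le\|g'\|_{L^1}\,\mathrm{Kol}_{n,m}$, and the theorem follows. ∎

## 6. Functional limits

### A Doob decomposition

For a set $\mathcal R$ of prime powers, let $L_j^{\mathcal R}$ be the part of the sum (1) for $B_j$ with $q\in\mathcal R$. Put $\psi_{\mathcal R}=\sum_{q\in\mathcal R}\Lambda(q)$. We omit the superscript when all $q$ are included.

The increments $u_j^{\mathcal R}=L_{j+1}^{\mathcal R}-L_j^{\mathcal R}$ lie in $[0,\log n]$. Their conditional means are
$$Q_j^{\mathcal R}=\mathbb E[u_j^{\mathcal R}\mid\pi_1,\dots,\pi_j]=\frac1{n-j}\sum_{q\in\mathcal R}\Lambda(q)k_q\,\iota(N_q(B_j)).$$
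Thus, with the martingale $M_j^{\mathcal R}=\sum_{i<j}(u_i^{\mathcal R}-Q_i^{\mathcal R})$,
$$\bar L_j^{\mathcal R}=M_j^{\mathcal R}+\sum_{1\le i<j}\bar Q_i^{\mathcal R}.\tag{17}$$
Since $(u_i^{\mathcal R})^2\le u_i^{\mathcal R}\log n$,
$$\mathbb E(M_n^{\mathcal R}-M_j^{\mathcal R})^2\le\log n\ \mathbb E(L_n^{\mathcal R}-L_j^{\mathcal R}).\tag{18}$$

**Lemma 8.** Let $\nu_j=j(n-j)/n$. For $1\le j<n$,
$$\operatorname{Var}Q_j^{\mathcal R}\ll\frac{\log(ej)}{\nu_j},\tag{19}$$
$$\operatorname{Var}Q_j^{\mathcal R}\le\frac{j\log n}{n^2(n-j)}\sum_{q\in\mathcal R}\Lambda(q)k_q^3\Big(\frac{n-j}{n-1}\Big)^{k_q-1}.\tag{20}$$
Consequently,
$$\Big\|\max_{j\le n}|\bar L_j^{\mathcal R}|\Big\|_2\ll\sqrt{n\log n}\,(\psi_{\mathcal R}/n)^{1/4}.\tag{21}$$

*Proof.* Use Section 3 with $j$ in place of $m$. By (4),
$$\operatorname{Var}Q_j^{\mathcal R}\le\frac{\nu_j\,\mathbb E\Theta^2}{(n-j)^2},\qquad\Theta=\sum_{q\in\mathcal R,\ q\mid X}\Lambda(q)k_q\,\iota(N_q(S)).$$
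By (9),
$$\|k_q\,\iota(N_q(S))\|_{2,*}\ll(n/q)e^{-cj/q}\ll(n/j)\min(j/q,q/j).$$
Lemma 1(b) then gives (19).

For (20), apply Cauchy–Schwarz to $\Theta$ using $\sum_{q\mid X}\Lambda(q)\le\log n$, and note that
$$\mathbb P(q\mid X,\ N_q(S)=0)\le\frac{k_q}n\Big(\frac{n-j}{n-1}\Big)^{k_q-1}.$$

Next, $k^3(\frac{n-j}{n-1})^{k-1}\ll k^3e^{-jk/n}\ll(n/j)^3$. So (20) gives $\operatorname{Var}Q_j^{\mathcal R}\ll\psi_{\mathcal R}\log n/(j\nu_j)$. Taking the geometric mean of this bound and (19), we get
$$\sum_{1\le j<n}\|\bar Q_j^{\mathcal R}\|_2\ll\sqrt{\log n}\ \psi_{\mathcal R}^{1/4}\sum_{1\le j<n}\nu_j^{-1/2}j^{-1/4}\ll\sqrt{n\log n}\,(\psi_{\mathcal R}/n)^{1/4}.$$
By (18) and Doob's inequality, the martingale contributes $O(\sqrt{\psi_{\mathcal R}\log n})$. Since $\psi_{\mathcal R}\ll n$, this proves (21). ∎

The next lemma is a standard invariance principle for sampling without replacement.

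**Lemma 9.** Let $s\to\infty$ and $s=o(n)$. Let $f=f_n:[n]\to\mathbb R$ satisfy $\mathbb Ef(U)=0$, $\mathbb Ef(U)^2=v_f>0$ and $\mathbb Ef(U)^4=o(sv_f^2)$. Then $\Sigma_f(B_{\lfloor st\rfloor})/\sqrt{sv_f}\Rightarrow\mathbb B(t)$. The same holds for the martingale part of $\Sigma_f(B_j)$.

*Proof.* The conditional mean of $f(\pi_{j+1})$ is $-\Sigma_f(B_j)/(n-j)$. For $j\le Ts$, its $L^2$ norm is $O(\sqrt{sv_f}/n)$. The sum of the absolute values of these means is therefore $o(\sqrt{sv_f})$ in $L^2$.

By (5), $\Sigma_{f^2}(B_{\lfloor st\rfloor})/(sv_f)\to t$ in probability. Also,
$$\mathbb E\max_{j\le Ts}f(\pi_j)^2\le\big(Ts\,\mathbb Ef(U)^4\big)^{1/2}=o(sv_f).$$
Thus the normalized martingale has quadratic variation tending to $t$ in probability, and its largest jump tends to $0$ in $L^2$. These conditions imply convergence to Brownian motion [11, Theorem 7.1.4]. ∎

### Proof of Theorem 3(i)

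Here $H\to\infty$, so Lemma 2 gives $mv\sim a_{n,m}$ and $m\ell=o(a_{n,m})$. Lemma 9 applies with $f=\zeta$ and $s=m$, because $H\ell^3=o(mH^2\ell^2)$.

The pair $(B_j,\pi_{j+1})$ has the law of $(S,X)$ with $j+1$ in place of $m$. Let $j<Tm$. By (9) and Lemma 1(b), $u_j$ differs from $\sum_{q\mid\pi_{j+1},\,q>j+1}\Lambda(q)$ by $O(\sqrt\ell)$ in $L^2$. Use Lemma 1(a) to move the cutoff from $j+1$ to $m$, and Lemma 1(c) to remove the higher prime powers. This gives
$$\mathbb E\big(u_j-\xi(\pi_{j+1})\big)^2\ll\ell\Big(1+\Big|\log\frac m{j+1}\Big|\Big).$$
The sum over $j<Tm$ is $O(m\ell)$. By Doob's inequality, the maximal difference up to time $Tm$ between $M_j$ and the martingale part of $\Sigma_\zeta(B_j)$ has $L^2$ norm $O(\sqrt{m\ell})$. By (19), $\sum_{j<Tm}\|\bar Q_j\|_2\ll\sqrt{m\ell}$. Both errors are negligible, so (17) proves the convergence.

It remains to compare the centerings. For $1\le j\le n/2$ and $0\le i<j$, put $\lambda_i=n/(n-i)$ and $y_j=\sum_{i<j}\lambda_i$. For a prime $p$, put $x=k_p/n\le1/2$. Then
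$$\mathbb P(N_p(B_j)=0)=\prod_{i<j}(1-\lambda_ix).$$
The numbers $1-\lambda_ix$ and $(1-x)^{\lambda_i}$ lie in $[0,1-x]$ and differ by $O(x^2j/n)$. Hence
$$\big|\mathbb P(N_p(B_j)=0)-(1-x)^{y_j}\big|\ll\frac{(jx)^2e^{-jx}}n\ll\frac{\min(1,j^2/p^2)}n.$$
Higher prime powers contribute at most $\sum_{q\text{ not prime}}\Lambda(q)\min(1,j/q)\ll\sqrt j$ to $\mathbb EL_j$. Thus
$$\mathbb EL_j=c_n(y_j)+O(\sqrt j).$$

For $j=\lfloor mt\rfloor$ with $t\le T$, we have both $y_j=j+O(m^2/n)$ and $y_j=-n\log(1-mt/n)+O(1)$. Also $0\le c_n'\ll\log n$. Use the first expression when $m\le\sqrt n$, and the second otherwise. In both cases $\mathbb EL_{\lfloor mt\rfloor}=C_n(t)+O(\sqrt m)$, uniformly on $[0,T]$. ∎

### Proof of Theorem 3(ii)

Generate $\pi$ by ordering independent uniform times $\tau_x\in[0,1]$, $x\in[n]$. Let $\tau_{(j)}$ be their order statistics, with $\tau_{(0)}=0$. Let $\mathcal P_k$ be the set of primes in $(n/(k+1),n/k]$, and put $F_k(t)=1-(1-t)^k$.

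Fix $k_0$. For large $n$, the primes in $\bigcup_{k\le k_0}\mathcal P_k$ have disjoint sets of multiples in $[n]$. The variables $\tau_p^*=\min\{\tau_x:p\mid x\}$ are then independent, with distribution function $F_k$ for $p\in\mathcal P_k$. The prime number theorem gives $\sum_{p\in\mathcal P_k}\log^2p\sim n\log n/(k(k+1))$.

A normalized weighted empirical process of independent uniform variables converges to a Brownian bridge when the largest squared weight is negligible compared with the sum of squared weights [14, Chapter 3]. Hence, jointly for $k\le k_0$,
$$Z_{n,k}(t):=\frac1{\sqrt{n\log n}}\sum_{p\in\mathcal P_k}\log p\,\big(\mathbf 1\{\tau_p^*\le t\}-F_k(t)\big)\Rightarrow\frac{\beta_k(F_k(t))}{\sqrt{k(k+1)}}.$$

We have $N_p(B_j)\ge1$ exactly when $\tau_p^*\le\tau_{(j)}$. This event has probability $F_k(j/n)+O_k(1/n)$. Moreover, $\max_j|\tau_{(j)}-j/n|=O_{\mathbb P}(n^{-1/2})$. Therefore, uniformly in $j$,
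$$\frac{\bar L_j^{\mathcal P_k}}{\sqrt{n\log n}}=Z_{n,k}(\tau_{(j)})+O_{\mathbb P}\big((\log n)^{-1/2}\big).$$
The limits are continuous, so the contribution of $\bigcup_{k\le k_0}\mathcal P_k$ converges to the $k_0$th partial sum of the stated series.

The remaining prime powers form a set $\mathcal R$ with $\psi_{\mathcal R}\ll n/k_0+\sqrt n$. By (21), the supremum of their normalized contribution has $L^2$ norm $O(k_0^{-1/4})+o(1)$. Applying (21) to $\bigcup_{k_0<k\le k_1}\mathcal P_k$ and letting $n\to\infty$ also shows that the series converges in $L^2$ for the supremum norm. Letting $k_0\to\infty$ completes the proof, by the approximation theorem [3, Theorem 3.2]. ∎

### Proof of Theorem 3(iii)

Let $\mathcal R=\{q\le n/2\}$, so that $k_q\ge2$ on $\mathcal R$. Put $s'=\lfloor Ts\rfloor$. By (20), $\operatorname{Var}Q_j^{\mathcal R}\ll(\log n)/n$ for $n-s'\le j<n$. Also,
$$\mathbb E(L_n^{\mathcal R}-L_{n-s'}^{\mathcal R})\le\psi(n)(s'/n)^2.$$
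Since $\bar L_n^{\mathcal R}=0$, formulas (17), (18) and Doob's inequality give
$$\Big\|\max_{i\le s'}|\bar L_{n-i}^{\mathcal R}|\Big\|_2\ll s\sqrt{(\log n)/n}=o\big(\sqrt{s\log n}\big).$$

The rest of $\bar L_{n-i}$ equals $-\sum_{j>n-i}f(\pi_j)$, where $f$ is the centered version of $\Lambda(x)\mathbf 1\{x>n/2\}$. Here $v_f\sim\frac12\log n$ and $\mathbb Ef(U)^4\ll\log^3n=o(sv_f^2)$. Apply Lemma 9 to the reversed permutation. ∎

### Proof of Theorem 3(iv)

Put $s'=\lfloor T\log n\rfloor$. The probability that some $q\le n/2$ has no multiple in $B_{n-s'}$ is at most $n(s'/n)^2=o(1)$. The probability that a higher prime power occurs among the last $s'$ entries is $O(s'/\sqrt n)=o(1)$.

Outside these two events, for every $i\le s'$, the difference $\psi(n)-L_{n-i}$ is the sum of $\log p=\log n+O(1)$ over the primes $p>n/2$ among the last $i$ entries.

The last $s'$ entries are within total variation distance $O(s'^2/n)$ of an independent uniform sample. Each is a prime exceeding $n/2$ with probability $(1+o(1))/(2\log n)$. The Poisson limit theorem for Bernoulli trials gives the result. ∎

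### Necessity in Theorem 1

Suppose that $(n-m)/\log n$ is bounded along a subsequence. The preceding proof shows that $\mathbb P(L_m=\psi(n))$ stays bounded away from zero along it. This rules out a continuous limit under any affine normalization.

Suppose instead that $m$ is constant along a subsequence. Then $L_m-m\log n$ has a nondegenerate limit supported on $(-\infty,0]$, by [5, Theorem 3.4]. The convergence of types theorem rules out a normal limit. ∎

## 7. Proof of Theorem 4

Sample without replacement from the population $[n]\times[\omega]$, giving each object the arithmetic properties of its first coordinate. In the sampling formulas, replace the population size $n$ by $\omega n$, and the number of multiples $k_q$ by $\omega k_q$. The quantities $\mu_q,\ell,H,\zeta,G$ are unchanged. The values of $X$ and $Y$ remain uniform on $[n]$.

Sections 3–5, estimate (19), Lemma 9 and the proof of Theorem 3(i) with centering at the mean use only these facts and the sampling formulas. They therefore hold with constants independent of $\omega$. The single exception is the case $H<H_0$ of Lemma 5, which does not arise when $m_0\le m\le c_0n$ and $c_0$ is small.

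The values of the first $j$ draws are within total variation distance $j^2/(\omega n)$ of $(U_1,\dots,U_j)$. For fixed $n$ and $j$ they range over a finite set. So the mean, variance and Kolmogorov distance also converge to those of $\hat L_j$ as $\omega\to\infty$. This gives the Berry–Esseen bound. Choosing $\omega=\omega_n$ sufficiently large transfers Theorems 2 and 3(i).

Finally, the primes contribute exactly $c_n(j)$ to $\mathbb E\hat L_j$, and the higher prime powers contribute $O(\sqrt j)$. This gives the stated centering. ∎
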